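\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cl}{\operatorname{cl}}
\begin{document}
\title{Volumes and Large Deviations over Infinite Extensions of a Local Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be any infinite algebraic extension of a $p$-adic field, exhausted by finite extensions $K_n$ of degrees $m_n$. For a smooth variety over $K$ with a pluricanonical form we prove that the $m_n$-th root of the $K_n$-volume of every bounded semialgebraic set has a limit. The limit is the maximum of Temkin's geometric K\"ahler seminorm on the closure of the set in the Berkovich space. Thus the Haar measures of the tower obey a large deviation principle whose rate function depends on $K$ only through its domain. The ramification is arbitrary, and no regular or semistable model is assumed. We apply this to pluricanonical measures, to congruences, and to Kochubei's Gaussian and heat measures.
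\end{abstract}

\section{Introduction}

An infinite extension $K=\bigcup K_n$ of a $p$-adic field $k$ has no Haar measure. Kochubei [K1] showed that it is still a possible setting for analysis. He joined the Haar measures of balls in the fields $K_n$ into a Gaussian measure, in the sense of Evans [E], on the dual space of $K$, and built on it a Fourier transform, a fractional derivative and a stable-like process. This theory is linear, since the levels of the tower are linked by traces. It does not evaluate the measure of sets given by polynomial conditions, and it has no nonlinear change of variables. Its refinements in [K2, K3] require tame ramification.

Over one $p$-adic field such volumes are computed by resolution of singularities or by cell decomposition [I, D]. These computations can be made uniform in the field when the ramification is bounded [CL], and unramified towers can be treated by weak N\'eron models [LS] and the Lang--Weil estimate [LW]. The difficulty lies in wild ramification of growing degree, which is present in the cyclotomic tower, in Lubin--Tate towers and in the algebraic closure.

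The closest earlier result is due to Jonsson and Nicaise [JN]. They proved that the normalized measures attached to a pluricanonical form on a smooth proper variety converge to a measure on a skeleton in the Berkovich space. For tame extensions they assume that the variety has a strict normal crossings model, and for all extensions that it has a log smooth model. It is not known in general that such models exist, even after a finite base change. The skeletons in question go back to [KS, MN]. Temkin [T] gave a definition that needs no model: he introduced the K\"ahler seminorm of a form and considered the locus where it is maximal. His description of that locus requires either a semistable model or residue characteristic zero.

Here we impose no condition on the tower or on the models. Let $\theta$ be a pluricanonical form on a smooth variety $V$ over $K$, let $\nu_n$ be the measure it defines on $V(K_n)$, and put $m_n=[K_n:k]$. We prove that for every bounded semialgebraic set $A\subset V(K)$
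\begin{equation}\label{main}
\lim_{n\to\infty}\nu_n\bigl(A\cap V(K_n)\bigr)^{1/m_n}=\max_{x\in\cl A}\kappa(x).
\end{equation}
Here $\cl A$ is the closure of $A$ in the Berkovich space, and $\kappa$ is the K\"ahler seminorm of $\theta$, which may be computed over the algebraic closure of $K$. So the Haar measures do have a limit on $K$. It is a volume in which sums are replaced by maxima, it obeys the change of variables formula, and its density is the same for all $K$. As far as we know, for wild towers even the existence of the limit is new, already for the number of solutions of a congruence.

The upper bound in (\ref{main}) is elementary. For the lower bound one has to find large polydiscs of rational points. The residue field may stay finite, so that no Lang--Weil estimate is available. The algebraic input is a theorem of Gabber and Ramero [GR] on the cotangent complex of a valuation ring, whose use in place of local uniformization is known in $K$-theory [KM]. We descend it to $K$ with an arbitrarily small loss and turn it into a Newton iteration, in the spirit of Greenberg [G] and Elkik [El]. Our iteration takes place in a valuation ring and acquires new variables at each step. Finitely many steps bring an approximate polydisc within reach of Hensel's lemma.

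Formula (\ref{main}) gives the exponential order of the measures and shows that they concentrate on the maximality locus. We do not obtain the subexponential factor or a limit distribution on that locus. On these two points [JN] says more when its hypotheses hold.

\section{The K\"ahler Seminorm and Rational Points}

1. Let $k$ be a finite extension of $\mathbb Q_p$, let $k=K_1\subset K_2\subset\ldots$ be a strictly increasing sequence of finite extensions, and let $K=\bigcup K_n$. Every infinite algebraic extension of $k$ arises in this way. Denote by $m_n$ and $e_n$ the degree and the ramification index of $K_n/k$, by $q_n$ the cardinality of the residue field of $K_n$, and by $|\cdot|_n$ its normalized absolute value. The absolute value $\|a\|=|a|_n^{1/m_n}$ does not depend on $n$, and it extends uniquely to the algebraic closure $K^{\alg}$. Let $O_n$, $O$, $O^{\alg}$ be the valuation rings. If $e_n\to\infty$, then $\|K^\times\|$ is dense in $(0,\infty)$. Otherwise it is discrete and $q_n\to\infty$.

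The Haar measure on $K_n$ is normalized so that $O_n$ has measure 1. A ball $\{\|\beta-\beta_0\|\le s\}$ has measure at most $s^{m_n}$, with equality if $s\in\|K_n^\times\|$.

Let $V$ be a smooth geometrically irreducible variety over $K$ of dimension $d\ge1$, with function field $F$. Let $\theta\ne0$ be a global section of $(\Omega^d_V)^{\otimes r}$, $r\ge1$. Any finite amount of algebraic data over $K$ comes from some $K_n$. We fix such a descent and always take $n$ large enough.

Functions $b=(b_1,\ldots,b_d)$ are called {\it coordinates} on a Zariski open set if they are regular there and $db=db_1\wedge\ldots\wedge db_d$ has no zeros. Then $\theta=g_b\,(db)^{\otimes r}$ with a regular function $g_b$. The local expressions $|g_b|_n^{1/r}\,db_1\ldots db_d$ define a measure $\nu_n$ on the manifold $V(K_n)$; see [W, JN].

The Berkovich space $V^{\an}$ consists of pairs formed by a point of the scheme $V$ and an absolute value on its residue field extending $\|\cdot\|$. We write $|f|_x$ for the absolute value of a function $f$ at $x\in V^{\an}$. The topology is the weakest one in which Zariski open sets are open and all the maps $x\mapsto|f|_x$ are continuous. This is the analytification of $V$ over the completion of $K$. It is locally compact, and compact if $V$ is proper [B]. We have $V(K)\subset V^{\an}$, and we regard $\nu_n$ also as a measure on $V^{\an}$. Closures in $V^{\an}$ are denoted by $\cl$. A point $x$ is called {\it generic} if it lies over the generic point of $V$, that is, if it is an absolute value on $F$.

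A set $A\subset V(K)$ is {\it semialgebraic} if on each member of a finite affine open cover of $V$ it is given by a finite Boolean combination of conditions $\|f(z)\|\le\|f'(z)\|$ with regular $f,f'$. It is {\it bounded} if $\cl A$ is compact.

\medskip
2. For $x\in V^{\an}$ put
\begin{equation}\label{kappa}
\kappa(x)=\inf_b\ |g_b|_x^{1/r}\,|b_1|_x\cdots|b_d|_x,
\end{equation}
where $b$ runs over coordinates on Zariski neighbourhoods of $x$. This is the $r$-th root of the K\"ahler seminorm of $\theta$ introduced in [T]. Analytic coordinates are allowed there, and they give the same value by the density theorem of [T]; we use only the definition (\ref{kappa}). For example, if $K$ is algebraically closed and $\theta=dy$ on the affine line, then $\kappa(x)$ is the radius of $x$.

The function $\kappa$ is upper semicontinuous, being locally an infimum of continuous functions. If $x$ is not generic, then $\kappa(x)=0$, because in characteristic zero one can choose coordinates with $b_1$ vanishing at $x$.

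\begin{prop}\label{upper}
If $\kappa(x)<\lambda$, then there are a neighbourhood $U$ of $x$ and a constant $C$ such that $\nu_n(U)\le C\lambda^{m_n}$ for all large $n$.
\end{prop}

{\it Proof.} Choose coordinates $b$ on an affine neighbourhood of $x$ and numbers $s_0>|g_b|_x^{1/r}$, $s_i>|b_i|_x$ with $s_0s_1\cdots s_d<\lambda$. Let $U$ be the open set where these strict inequalities hold. The geometric fibres of the \'etale map $b$ have at most $C$ points, for some $C$. The change of variables formula gives $\nu_n(U)\le C(s_0s_1\cdots s_d)^{m_n}$.\quad$\Box$

\medskip
Nearly optimal coordinates control all derivatives. Let $\kappa(x)>0$ and $0<c\le1$, and suppose that the product in (\ref{kappa}) is at most $\kappa(x)/c$ for a given $b$. Then
\begin{equation}\label{der}
\left|b_i\frac{\partial a}{\partial b_i}\right|_x\le c^{-1}|a|_x,\qquad a\in F.
\end{equation}
Indeed, if $\partial a/\partial b_i\ne0$, then replacing $b_i$ by $a$ gives coordinates at the generic point. This multiplies the product by $|a|_x/|b_i\,\partial a/\partial b_i|_x$, and the result is at least $\kappa(x)$.

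\medskip
3. Points of $\cl V(K)$ behave well under extensions of the ground field, including wild ones.

\begin{prop}\label{orth}
Let $x\in\cl V(K)$ be generic. Then $|\cdot|_x$ has an extension $|\cdot|$ to the field $F\otimes_KK^{\alg}$ with the following property. For every finite extension $K'/K$ and every $c\in(0,1)$ there is a basis $w_1=1,w_2,\ldots,w_l$ of $K'/K$ such that
\begin{equation}\label{ort}
\Bigl|\sum_ia_iw_i\Bigr|\ge c\max_i|a_iw_i|\qquad\text{for all }a_i\in F.
\end{equation}
\end{prop}

{\it Proof.} Let $z_j$ be a net in $V(K)$ converging to $x$. An element $a\in F\otimes K'$ is eventually regular at $z_j$. If $N$ is the norm from $F\otimes K'$ to $F$, then
\[
\|a(z_j)\|=\|(Na)(z_j)\|^{1/l}\longrightarrow|Na|_x^{1/l}.
\]
So $|a|=\lim\|a(z_j)\|$ exists and is an absolute value. It is enough to obtain (\ref{ort}) for $a_i\in K$, since it then passes to the limit.

Linear forms on $K'$ are given by traces, so they are bounded, and $K$-subspaces of $K'$ are closed. Hence we can choose $w_2,w_3,\ldots$ successively so that the distance from $w_i$ to the span of its predecessors is at least $c^{1/l}\|w_i\|$. For $v$ in that span and $a\in K$ we get $\|v+aw_i\|\ge c^{1/l}\max(\|v\|,\|aw_i\|)$. Induction gives (\ref{ort}).\quad$\Box$

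\medskip
Let $\kappa^{\alg}$ be the function (\ref{kappa}) for the variety $V\otimes K^{\alg}$. It is invariant under $\mathrm{Gal}(K^{\alg}/K)$, so it may be viewed as a function on $V^{\an}$. This is the {\it geometric} K\"ahler seminorm of [T]. In general it differs from $\kappa$.

\begin{prop}\label{geom}
On $\cl V(K)$ we have $\kappa=\kappa^{\alg}$.
\end{prop}

{\it Proof.} Clearly $\kappa^{\alg}\le\kappa$, so we may assume that $\kappa(x)>0$. Take $c<1$ and $b$ as in (\ref{der}). By (\ref{der}) and (\ref{ort}), $|b_i\,\partial a/\partial b_i|\le c^{-2}|a|$ for all $a\in F\otimes K^{\alg}$. If $b'$ are any coordinates over $K^{\alg}$ and $\Delta=\det(\partial b'_j/\partial b_i)$, it follows that $|\Delta|\prod|b_i|\le c^{-2d}\prod|b_i'|$. Since $g_{b'}=g_b\Delta^{-r}$,
\[
|g_{b'}|^{1/r}\prod|b_i'|\ge c^{2d}|g_b|^{1/r}\prod|b_i|\ge c^{2d}\kappa(x).
\]
Now let $c\to1$.\quad$\Box$

\section{Newton's Method in a Valuation Ring}

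1. In this section $e_n\to\infty$. We fix a point $x\in\cl V(K)$ with $\kappa(x)>0$, and an element $\tau\in O$ with $0<\rho=\|\tau\|<1$. Let $R\subset F$ and $R^{\alg}\subset F\otimes K^{\alg}$ be the valuation rings of the absolute value $|\cdot|$ from Proposition \ref{orth}.

Let $P=O[X_a:a\in R]$ be the polynomial ring with one variable for each element of $R$. Let $J$ be the kernel of the evaluation map $P\to R$, $X_a\mapsto a$. Define $J^{\alg}\subset O^{\alg}[X_a:a\in R^{\alg}]$ in the same way.

We use the following result of Gabber and Ramero ([GR], Theorems 6.5.8 and 6.5.20). {\it For an extension of valuation rings in which the smaller ring has an algebraically closed fraction field, the first homology of the cotangent complex vanishes and the module of K\"ahler differentials is torsion-free.} In our situation this says that the sequence
\begin{equation}\label{GR}
0\longrightarrow J^{\alg}/(J^{\alg})^2\stackrel{d}{\longrightarrow}\bigoplus_{a\in R^{\alg}}R^{\alg}\,dX_a\longrightarrow\Omega_{R^{\alg}/O^{\alg}}\longrightarrow0
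\end{equation}
is exact and that $\Omega_{R^{\alg}/O^{\alg}}$ is torsion-free.

\begin{prop}\label{step}
For every finite set $\Sigma\subset J$ there are elements $h_a\in\tau^{-1}J$ $(a\in R)$, almost all zero, such that
\[
f-\sum_a\frac{\partial f}{\partial X_a}h_a\in\tau^{-1}J^2\qquad\text{for all }f\in\Sigma.
\]
\end{prop}

{\it Proof.} We first work over $K^{\alg}$. Let $E$ be the free $R^{\alg}$-module on those $dX_a$ for which $X_a$ occurs in $\Sigma$. Its image in $\Omega_{R^{\alg}/O^{\alg}}$ is finitely generated and torsion-free, hence free. By (\ref{GR}), the intersection of $E$ with $J^{\alg}/(J^{\alg})^2$ is a direct summand of $E$. Choose a projection onto it, and let $h'_a\in J^{\alg}$ represent the image of $dX_a$. The projection fixes $df$ for each $f\in\Sigma$. This means that
\begin{equation}\label{overalg}
f-\sum_a\frac{\partial f}{\partial X_a}h'_a=\sum_jv_jv_j'
\end{equation}
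for some $v_j,v_j'\in J^{\alg}$ depending on $f$.

The polynomials $h_a',v_j,v_j'$ are finite in number. Let $N$ bound their degrees. There is a finite extension $K'/K$ which contains their coefficients and is such that $a\in F\otimes K'$ for all the variables $X_a$ involved. Choose $\eta\in O$ with $\rho\le\|\eta\|^{2N+3}<1$. Apply Proposition \ref{orth} with $c=\|\eta\|^{1/2}$, and rescale $w_2,\ldots,w_l$ so that $c\le\|w_i\|\le1$. Then
\begin{equation}\label{eta}
\Bigl|\sum_ia_iw_i\Bigr|\ge\|\eta\|\max_i|a_i|,\qquad a_i\in F.
\end{equation}

If $X_a$ occurs in (\ref{overalg}) and $a\notin R$, write $\eta a=\sum a_iw_i$. By (\ref{eta}), $a_i\in R$. Substitute $\eta^{-1}\sum w_iX_{a_i}$ for $X_a$. This substitution fixes $P$ and commutes with evaluation. By (\ref{eta}), the valuation ring of $K'$ lies in $\eta^{-1}\sum Ow_i$. Hence each of $h_a',v_j,v_j'$ is transformed into an element of $\eta^{-N-1}\sum w_iP$. Its evaluation is zero, and the $w_i$ are linearly independent over $F$, so it belongs to $\eta^{-N-1}\sum w_iJ$.

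Let $h_a\in\eta^{-N-1}J$ be the coefficient of $w_1$ in the transform of $h_a'$. Compare the coefficients of $w_1$ in the transform of (\ref{overalg}). On the left we get $f-\sum(\partial f/\partial X_a)h_a$. On the right we get an element of $\eta^{-2N-3}J^2\subset\tau^{-1}J^2$, because $w_iw_{i'}\in\eta^{-1}\sum_jOw_j$.\quad$\Box$

\medskip
2. Choose coordinates $b$ for which (\ref{der}) holds with $c=\rho^{1/2}$. Multiplying the $b_i$ by constants does not change the product in (\ref{kappa}), so we may assume that $c\le|b_i|<1$. Then
\begin{equation}\label{choice}
|\partial a/\partial b_i|\le\rho^{-1}\quad(a\in R),\qquad|g_b|^{1/r}\ge\kappa(x).
\end{equation}
Let $u=(u_1,\ldots,u_d)$ be new variables. For a polynomial in $F[u]$ we denote by $|\cdot|$ the maximum of the absolute values of its coefficients.

The next result corrects the first order Taylor expansion in the coordinates $b$ so that it satisfies any given relations as accurately as we wish.

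\begin{prop}\label{newton}
For every integer $M\ge6$ and every finite set $\Sigma\subset J$ there is a homomorphism of $O$-algebras $\varphi:P\to R[u]$ such that $|\varphi(f)|\le\rho^M$ for $f\in\Sigma$, and
\begin{equation}\label{close}
\Bigl|\varphi(X_a)-a-\tau^4\sum_iu_i\frac{\partial a}{\partial b_i}\Bigr|\le\rho^5\qquad\text{for all }a\in R.
\end{equation}
\end{prop}

{\it Proof.} We use induction on $M$, for all $\Sigma$ at once. For $M=6$ put $\varphi(X_a)=a+\tau^4\sum u_i\,\partial a/\partial b_i$. By (\ref{choice}) the increments have norm at most $\rho^3$. For $f\in J$ the terms of order 0 and 1 in the Taylor expansion of $\varphi(f)$ vanish, the latter by the chain rule. So $|\varphi(f)|\le\rho^6$.

Suppose that the assertion holds for $M$, and let $\Sigma$ be given. Take $h_a$ from Proposition \ref{step}. For each $f\in\Sigma$ write $\tau f-\sum(\partial f/\partial X_a)\tau h_a$ as a finite sum of products of two elements of $J$. Let $\Sigma'\subset J$ consist of all these factors and of the elements $\tau h_a$, and let $\varphi'$ be a homomorphism for $M$ and $\Sigma'$. Put
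\[
\xi_a=\tau^{-1}\varphi'(\tau h_a),\qquad\varphi(X_a)=\varphi'(X_a)-\xi_a.
\]
Then $|\xi_a|\le\rho^{M-1}\le\rho^5$, so (\ref{close}) is preserved. For $f\in\Sigma$ we have
\[
\Bigl|\varphi'(f)-\sum_a\varphi'\Bigl(\frac{\partial f}{\partial X_a}\Bigr)\xi_a\Bigr|\le\rho^{2M-1}.
\]
The remaining terms in the Taylor expansion of $\varphi(f)$ are at least quadratic in the $\xi_a$. Therefore $|\varphi(f)|\le\rho^{2M-2}\le\rho^{M+1}$.\quad$\Box$

\section{Volume and Large Deviations}

1. We return to an arbitrary tower. The main step is a converse to Proposition \ref{upper}, which holds at every rational point close to $x$.

\begin{teo}\label{lower}
Let $x\in\cl V(K)$ and $0<\lambda<\kappa(x)$. Let $f_1,\ldots,f_s$ be nonzero regular functions on a nonempty Zariski open set $V_0\subset V$. Then $x$ has a neighbourhood $U\subset V_0^{\an}$ such that, for every $z\in U\cap V(K)$ and all sufficiently large $n$,
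\[
\nu_n\bigl\{z'\in V_0(K_n):\ \|f_j(z')\|=\|f_j(z)\|,\ j=1,\ldots,s\bigr\}\ge\lambda^{m_n}.
\]
\end{teo}

{\it Proof.} Since $\kappa(x)>0$, the point $x$ is generic.

(a) Suppose that $e_n\to\infty$. Choose $\tau$ so that $\rho^{4d}\kappa(x)>\lambda$, and choose $b$ as in Sect.~3.2. Let $y$ be a primitive element of $F/K(b)$ with $|y|<1$. Let $Q\in O[B_1,\ldots,B_d,Y]$ be a polynomial, irreducible over $K$, with $Q(b,y)=0$.

Take a finite set $\mathcal G\subset O[B,Y]$ of polynomials which do not vanish at $(b,y)$ and have the following properties:
\begin{itemize}
\item $\partial Q/\partial Y\in\mathcal G$;
\item each of $g_b,f_1,\ldots,f_s$ has the form $G(b,y)/G'(b,y)$ with $G,G'\in\mathcal G$;
\item $(b,y)$ identifies an open set $V_1\subset V_0$ with the variety given by $Q=0$ and $G\ne0$ for all $G\in\mathcal G$.
\end{itemize}
Fix $\gamma>0$ smaller than all the $|G(b,y)|$, and $M\ge6$ with $\rho^M<\gamma^2$. For $G\in\mathcal G$ let $c_G\in O$ be the power of $\tau$ for which $a_G=G(b,y)/c_G$ satisfies $\rho<|a_G|\le1$.

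Apply Proposition \ref{newton} to the set of relations
\[
Q(X_{b_1},\ldots,X_{b_d},X_y),\qquad G(X_{b_1},\ldots,X_{b_d},X_y)-c_GX_{a_G}\quad(G\in\mathcal G),
\]
and put $\Phi=(\varphi(X_{b_1}),\ldots,\varphi(X_{b_d}),\varphi(X_y))\in R[u]^{d+1}$. By (\ref{choice}) and (\ref{close}), $|\varphi(X_a)-a|\le\rho^3$ for all $a\in R$. In particular,
\[
|G(\Phi)-G(b,y)|\le\max\bigl(\rho^M,\ \rho^3\|c_G\|\bigr)<|G(b,y)|.
\]
Altogether we have the inequalities
\begin{equation}\label{strict}
\begin{gathered}
|\Phi_i|<1\quad(i\le d+1),\qquad|\Phi_i-b_i-\tau^4u_i|<\rho^4\quad(i\le d),\\
|Q(\Phi)|<\gamma^2,\qquad\rho^{4d}|g_b|^{1/r}>\lambda,\\
|G(\Phi)-G(b,y)|<|G(b,y)|,\qquad|G(b,y)|>\gamma\quad(G\in\mathcal G).
\end{gathered}
\end{equation}
These are finitely many strict inequalities between real constants and absolute values of elements of $F$. Hence they hold on a neighbourhood $U\subset V_1^{\an}$ of $x$, on which the coefficients of $\Phi$ are regular.

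Let $z\in U\cap V(K)$. Evaluating the coefficients of $\Phi$ at $z$, we get a polynomial map $\Phi^z$ over $O_n$, for large $n$, which satisfies (\ref{strict}) with $b(z),y(z)$ in place of $b,y$. The map
\[
u\longmapsto\bigl(\tau^{-4}(\Phi_i^z(u)-b_i(z))\bigr)_{i\le d}
\]
differs from the identity by a polynomial map with coefficients in the maximal ideal of $O_n$. By the contraction principle it maps $O_n^d$ onto itself. Thus for each $\beta\in b(z)+\tau^4O_n^d$ there are $u\in O_n^d$ and $y_0\in O_n$ with $\Phi^z(u)=(\beta,y_0)$. By (\ref{strict}),
\[
\|Q(\beta,y_0)\|<\gamma^2,\qquad\|G(\beta,y_0)\|=\|G(b(z),y(z))\|>\gamma\quad(G\in\mathcal G).
\]
Since $\partial Q/\partial Y\in\mathcal G$, Hensel's lemma gives $y_1\in O_n$ with $Q(\beta,y_1)=0$ and $\|y_1-y_0\|<\gamma$. Then $\|G(\beta,y_1)\|=\|G(\beta,y_0)\|$ for all $G\in\mathcal G$. So $(\beta,y_1)$ is a point $z'\in V_1(K_n)$ at which $g_b,f_1,\ldots,f_s$ have the same absolute values as at $z$.

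The \'etale map $b$ therefore sends the set of all such points $z'$ onto a set containing $b(z)+\tau^4O_n^d$. The measure $\nu_n$ of this set of points is at least $(\|g_b(z)\|^{1/r}\rho^{4d})^{m_n}\ge\lambda^{m_n}$.

(b) Suppose that the $e_n$ are bounded. This case follows the classical argument with smooth models. Let $\varpi$ be a prime element of $O$. As $x$ is a limit of rational points, $|F^\times|_x=\|K^\times\|$. So the valuation ring $R$ of $x$ is discrete with prime element $\varpi$. The infimum in (\ref{kappa}) is attained, say at $b$ with $|b_i|_x=1$. By (\ref{der}) with $c=1$, the derivations $\partial/\partial b_i$ preserve $R$, and they act on its residue field.

The residue field of $K$ is perfect. It follows that the residues of the $b_i$ are algebraically independent over it, since a relation of least degree would have zero partial derivatives and would be a $p$-th power. Thus $x$ restricts to the Gauss norm on $K(b)$, and $R$ is a localization of the integral closure of $O[b]$ in $F$, which is finite over $O[b]$.

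Consequently $R$ is the local ring of a flat affine $O$-scheme $\mathcal V$ of finite type at a generic point of the special fibre. The special fibre is reduced at this point, hence smooth there. Moreover, the $db_i$ form a basis of $\Omega_{R/O}$, because the dual derivations preserve $R$. After shrinking $\mathcal V$ we may assume the following. It is smooth over $O$, its special fibre is irreducible, and its generic fibre is an open subset of $V_0$. The form $db$ generates $\Omega^d_{\mathcal V/O}$, and each of $g_b,f_1,\ldots,f_s$ is a power of $\varpi$ times a unit on $\mathcal V$.

Let $U$ be the neighbourhood of $x$ in which a finite set of generators of the algebra of $\mathcal V$ have absolute values less than $\|\varpi\|^{-1}$. Then $U\cap V(K)=\mathcal V(O)$, and this set is nonempty. The special fibre is smooth and connected and has a rational point, so it is geometrically irreducible. On $\mathcal V(O)$ the $\|f_j\|$ are constant, and $\|g_b\|^{1/r}=\kappa(x)$. Counting residue classes and using the Lang--Weil estimate [LW], we get
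\[
\nu_n(\mathcal V(O_n))=\kappa(x)^{m_n}\,q_n^{-d}\,\#\mathcal V(\mathbb F_{q_n})=\kappa(x)^{m_n}(1+o(1)).\quad\Box
\]

\medskip
2. We can now prove (\ref{main}), and we do so with a weight.

\begin{teo}\label{volume}
Let $A\subset V(K)$ be a nonempty bounded semialgebraic set, and let $\psi\ge0$ be a continuous function on $V^{\an}$. Then
\[
\lim_{n\to\infty}\left(\int_{A\cap V(K_n)}\psi^{m_n}\,d\nu_n\right)^{1/m_n}=\max_{\cl A}\,\psi\kappa=\max_{\cl A}\,\psi\kappa^{\alg}.
\]
In particular, the limit depends only on $K$ and not on the sequence $\{K_n\}$.
\end{teo}

{\it Proof.} The maxima exist by semicontinuity, and they agree by Proposition \ref{geom}. Denote their value by $\Lambda$. Let $\Lambda'>\Lambda$. By Proposition \ref{upper}, each point of $\cl A$ has a neighbourhood over which the integral is $O(\Lambda'^{\,m_n})$. Finitely many of these neighbourhoods cover $\cl A$. Hence the upper limit is at most $\Lambda$.

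Suppose that $\Lambda>0$, and let it be attained at $x$, which is then generic. Take $0<\lambda<\kappa(x)$ and $0<\psi_0<\psi(x)$. Choose a nonempty affine open set $V_0$ and nonzero regular functions $f_1,\ldots,f_s$ on it with two properties. First, for $z\in V_0(K)$ the numbers $\|f_j(z)\|$ determine whether $z\in A$. Second, $\psi>\psi_0$ on a neighbourhood $W\subset V_0^{\an}$ of $x$ defined by strict bounds on the $|f_j|$.

Let $U$ be given by Theorem \ref{lower}. Since $x\in\cl A$, there is a point $z\in A\cap U\cap W$. All the points $z'$ in Theorem \ref{lower} lie in $A\cap W$. So the integral is at least $(\psi_0\lambda)^{m_n}$ for large $n$.\quad$\Box$

\medskip
Put $\kappa_K=\kappa^{\alg}$ on $\cl V(K)$ and $\kappa_K=0$ elsewhere. This function is upper semicontinuous. Part (a) of the next theorem is the large deviation principle, in the weak form of [DZ], with speed $m_n$ and rate function $-\log\kappa_K$.

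\begin{teo}\label{ldp}
(a) For every compact set $Z$ and every open set $W$ in $V^{\an}$,
\[
\limsup_{n\to\infty}\nu_n(Z)^{1/m_n}\le\sup_Z\kappa_K,\qquad\liminf_{n\to\infty}\nu_n(W)^{1/m_n}\ge\sup_W\kappa_K.
\]
(b) Let $V$ be proper and $V(K)\ne\emptyset$. Then $\Lambda=\max\kappa_K$ is positive, and $\nu_n(V^{\an})^{1/m_n}\to\Lambda$. For every open set $W$ containing the locus $\{\kappa_K=\Lambda\}$ there is $\delta<1$ such that
\[
\nu_n(V^{\an}\setminus W)\le\delta^{m_n}\,\nu_n(V^{\an})\qquad\text{for all large }n.
\]
\end{teo}

{\it Proof.} (a) The measures are carried by $\cl V(K)$, where $\kappa_K=\kappa$. The first inequality follows from Proposition \ref{upper} and compactness. For the second, let $x\in W$ and $\kappa_K(x)>0$. Then $W$ contains a neighbourhood of $x$ defined by strict bounds on finitely many $|f_j|$, and Theorem \ref{lower} applies to these functions.

(b) By smoothness there is a point of $V(K)$ at which $\theta\ne0$. By Hensel's lemma, coordinates at this point have an analytic inverse on a small polydisc defined over some $K_{n_0}$, on which $\|g_b\|$ is constant. So $\nu_n(V^{\an})\ge\varepsilon^{m_n}$ for some $\varepsilon>0$ and all large $n$. The assertions now follow from (a), since $V^{\an}$ is compact and the supremum of $\kappa_K$ on the compact set $V^{\an}\setminus W$ is less than $\Lambda$.\quad$\Box$

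\medskip
If $K$ is the algebraic closure of $k$, then $\cl V(K)=V^{\an}$ by the density of rational points [B]. In this case (b) says that the normalized pluricanonical measures concentrate, exponentially fast, on the maximality locus studied in [T]. This holds for every smooth proper variety.

\begin{cor}
Let $f_1,\ldots,f_s\in O[y_1,\ldots,y_d]$ and $0\ne a\in O$. Let $N_n$ be the number of solutions of the system $f_j(y)\equiv0\pmod a$ in $(O_n/aO_n)^d$. Then $\lim N_n^{1/m_n}$ exists. If the set $A=\{y\in O^d:\ \|f_j(y)\|\le\|a\|\text{ for all }j\}$ is nonempty, the limit equals $\|a\|^{-d}\max_{\cl A}\kappa$, where $\kappa$ is taken for the form $dy_1\wedge\ldots\wedge dy_d$.
\end{cor}

{\it Proof.} The Haar measure of $A\cap O_n^d$ is $\|a\|^{dm_n}N_n$.\quad$\Box$

\medskip
{\bf Remarks.} 1. Let $\phi:V'\to V$ be an \'etale map of varieties as above, and let $A'\subset V'(K)$ be nonempty, bounded and semialgebraic. The fibres of $\phi$ have bounded cardinality, so Theorem \ref{volume} gives the change of variables formula
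\[
\lim_{n\to\infty}\nu_n\bigl(\phi(A'\cap V'(K_n))\bigr)^{1/m_n}=\max_{\cl A'}\kappa',
\]
where $\kappa'$ is the seminorm of $\phi^*\theta$. For example, the $p$-th powers of units have volume $\|p\|$.

2. Formula (\ref{main}) cannot be obtained by taking maxima in one variable at a time. Let $K$ be algebraically closed and $A=\{y\in O^2:\ \|y_1^p-y_2\|\le\|p\|\}$. The volume of $A$ is $\|p\|$. Yet the fibre over every $y_2\in O$ is a disc of radius $\|p\|^{1/p}$. For most $y_2\in O_n$ this disc has no point in $K_n$.

3. In part (a) of the proof of Theorem \ref{lower}, the point $z'$ can be found in the same way over any complete valued field $L\supset K_n$. Take for $L$ the completion of $K(u)$ in the Gauss norm, and $\beta=b(z)+\tau^4u$. Then $z'$ defines a divisorial point $x'$, which can be placed in any neighbourhood of $x$. The derivations $\partial/\partial b_i$ have norm $\rho^{-4}$ on $L$. The computation in Proposition \ref{geom} gives $\kappa(x')\ge\rho^{4d}\|g_b(z)\|^{1/r}>\lambda$. Thus over the algebraic closure of $k$ the K\"ahler seminorm is the upper semicontinuous envelope of its values at divisorial points.

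\section{Gaussian Measure and Heat Measure}

1. We recall the objects of [K1]. The dual space $\overline K$ is the projective limit of the fields $K_n$ under the normalized traces, and $T_n:\overline K\to K_n$ are the projections. The Fourier transform of the Gaussian measure $\mu$ on $\overline K$ is the indicator of $O$. For $\alpha,t>0$, the heat measure $\pi_t$ of the fractional derivative $D^\alpha$ has Fourier transform $1$ for $\|\xi\|\le1$ and $e^{-t\|\xi\|^\alpha}$ for $\|\xi\|>1$. By formula (8) of [K1], $T_n$ sends $\mu$ to the uniform distribution on a ball $a_nO_n$, where $a_n\in K_n^\times$.

For $A\subset O^d$ consider the cylinder sets
\[
A_n=\bigl\{(v_1,\ldots,v_d)\in\overline K^{\,d}:\ (a_n^{-1}T_nv_1,\ldots,a_n^{-1}T_nv_d)\in A\bigr\}.
\]
Let $\kappa$ be the seminorm of $dy_1\wedge\ldots\wedge dy_d$ on the affine space.

\begin{cor}
Let $A\subset O^d$ be nonempty and semialgebraic. Then
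\[
\lim_{n\to\infty}\mu^{\otimes d}(A_n)^{1/m_n}=\max_{x\in\cl A}\kappa(x).
\]
If $\|y_1\|,\ldots,\|y_d\|$ are bounded away from zero on $A$, then for all $\alpha,t>0$
\[
\lim_{n\to\infty}\pi_t^{\otimes d}(A_n)^{1/m_n}=\max_{x\in\cl A}\frac{\kappa(x)}{|y_1\cdots y_d|_x}.
\]
\end{cor}

{\it Proof.} The first formula is Theorem \ref{volume}. For the second, let $H$ be the distribution function on $(0,1]$ with $H(s)=\exp(-ts^{-\alpha})$ for $s<1$ and $H(1)=1$. The Fourier transform of $\pi_t$ is the mixture, with respect to $dH(s)$, of the indicators of the balls $\|\xi\|\le1/s$. Therefore $a_n^{-1}T_n$ sends $\pi_t$ to the same mixture of the uniform distributions on the balls $\{y\in K_n:\|y\|\le s_n\}$. Here $s_n$ is the least element of $\|K_n^\times\|$ which is at least $s$.

The density of this mixture at $y\in O_n\setminus\{0\}$ is
\[
p_n(y)=\int_{\{s:\ s_n\ge\|y\|\}}s_n^{-m_n}\,dH(s).
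\]
We have $s_n=\|y\|$ when $q_1^{-1/e_n}\|y\|<s\le\|y\|$. If $\|y\|\ge\varepsilon>0$, this interval has mass at least $C/e_n$, where $C>0$ does not depend on $n$ or $y$. Hence
\[
Cm_n^{-1}\|y\|^{-m_n}\le p_n(y)\le\|y\|^{-m_n}.
\]
It remains to apply Theorem \ref{volume} on the torus $y_1\cdots y_d\ne0$ with the weight $\psi=|y_1\cdots y_d|^{-1}$.\quad$\Box$

\medskip
Thus the deviations of the Gaussian measure are governed by the additive volume form. Those of the stable-like process are governed by the multiplicative form $dy_1/y_1\wedge\ldots\wedge dy_d/y_d$, whatever the index $\alpha$ and the time $t$.

\medskip
2. Suppose that $K/k$ is a Galois extension and that $V$ and $\theta$ are defined over $k$. The Galois group acts on $V^{\an}$ and preserves both $\cl V(K)$ and the expression (\ref{kappa}). So the volume (\ref{main}), the function $\kappa_K$ and its maximality locus are Galois-invariant.

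\end{document}
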